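# Higher connectedness of associated graded rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Stefani, Rossi and Varbaro proved that connectedness in codimension $s\ge1$ passes from a complete local ring $R$ to its tangent cone $G$, and back if $G$ is reduced. We extend this to all Noetherian filtrations and replace reducedness by a sharp bound on the non-reduced locus. We then prove higher analogues. If $R$ satisfies $(S_2)$ and $G$ is reduced, *simple* connectedness in codimension $s\ge 2$ passes from $R$ to $\widehat G$, in every characteristic. In terms of cohomological dimension in $n$ variables, their theorem transfers the bound $n-2$ to the tangent cone. We transfer the bound $n-3$ when $G$ is reduced and, for complex varieties, the bound $n-4$ when $G$ is normal. No Serre conditions on $G$ transfer the bound $n-5$.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a complete Noetherian local ring of dimension $d$. A *Noetherian filtration* is a descending chain of ideals $(F_i)_{i\in\mathbb Z}$ with $F_0=R$, $F_1\subseteq\mathfrak m$ and $F_iF_j\subseteq F_{i+j}$, such that
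$$\mathcal R=\bigoplus_{i\in\mathbb Z}F_it^{-i}\subseteq R[t^{\pm1}]$$
is a finitely generated $R$-algebra. The powers of any proper ideal are an example. Put $G=\bigoplus F_i/F_{i+1}$, and let $\widehat G$ be its completion at the homogeneous maximal ideal.

For a Noetherian ring $B$, let $c(B)$ be the least dimension of a closed subset of $\operatorname{Spec}B$ whose complement is disconnected or empty, with $\dim\emptyset=-\infty$. The ring $B$ is *connected in codimension $s$* if $c(B)\ge\dim B-s$. We call $B$ *simply connected in codimension $s$* if $\operatorname{Spec}B\setminus Z$ is connected and has trivial étale fundamental group for every closed $Z$ with $\dim Z<\dim B-s$.

### Known results

The best previous result I know is the following.

**Theorem** (De Stefani–Rossi–Varbaro [DRV, Theorem 4.10]). *Let $F_i=\mathfrak m^i$ and $s\ge1$. If $R$ is connected in codimension $s$, so is $G$. The converse holds if $G$ is reduced.*

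It sharpens a result of Brodmann [Br]. Its analogues for Gröbner degenerations are in [KS, Va1, ANR]. For square-free monomial initial ideals, higher cohomological comparisons are also known [CV, NV, Ra], but those results do not cover general reduced or normal tangent cones.

### New results

**Theorem 1.** *Take any Noetherian filtration, and let $\nu$ be the dimension of the non-reduced locus of $G$. Then*
$$c(G)\ge\min\{c(R),d-1\}.$$
*If every irreducible component of $\operatorname{Spec}R$ has dimension greater than $\nu$, then*
$$c(G)\le\max\{c(R),\nu\}.$$

This contains the theorem above. For equidimensional $R$, the converse now requires only $\nu<d-s$. The first inequality follows the strategy of [DRV].

Our main result passes from $\pi_0$ to $\pi_1$. It allows mixed characteristic and covers of any degree.

**Theorem 2.** *Take any Noetherian filtration. Assume that $k$ is algebraically closed and $R$ satisfies $(S_2)$. Let $Z\subseteq\operatorname{Spec}\widehat G$ be closed, with $\dim Z\le d-3$, and suppose that $\widehat G$ is reduced outside $Z$. Then every finite quotient of $\pi_1(\operatorname{Spec}\widehat G\setminus Z)$ is a quotient of $\pi_1(\operatorname{Spec}R\setminus Z')$ for some closed $Z'$ with $\dim Z'\le\dim Z$.*

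*In particular, if $G$ is reduced, $s\ge2$, and $R$ is simply connected in codimension $s$, then so is $\widehat G$.*

Complete intersections with algebraically closed residue field are simply connected in codimension $2$, by Grothendieck's purity theorem [SGA2, X.3.4]. So the completion of every reduced associated graded ring of such a ring is simply connected in codimension $2$.

Now let $R=Q/I$, where $Q=k[[x_1,\dots,x_n]]$ and $k$ is algebraically closed. Take $F_i=\mathfrak m^i$, so that $G=P/J$ with $P=k[x_1,\dots,x_n]$ and $J=\operatorname{in}(I)$. Put $\operatorname{cd}(I)=\max\{i:H^i_I(Q)\neq0\}$, and define $\operatorname{cd}(J)$ likewise. By the second vanishing theorem, the case $s=d-1$ of [DRV] says that $\operatorname{cd}(I)\le n-2$ implies $\operatorname{cd}(J)\le n-2$, and conversely if $G$ is reduced. We prove the next two steps.

**Theorem 3.**

(a) *If $G$ is reduced, then $\operatorname{cd}(J)\le\max\{\operatorname{cd}(I),n-3\}$. If moreover $\operatorname{depth}R\ge3$, then $\operatorname{cd}(J)\le n-3$.*

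(b) *Suppose that $k=\mathbb C$, $I$ is generated by polynomials, and $G$ is normal. Then*
$$\operatorname{cd}(J)\le\max\{\operatorname{cd}(I),n-4\},\qquad \operatorname{cd}(I)\le\max\{\operatorname{cd}(J),n-3\}.$$

The known depth-three theorems [PS, Va2, DT] bound $\operatorname{cd}(I)$ itself. Part (a) bounds $\operatorname{cd}(J)$ without assuming that $G$ has depth three.

Section 7 shows that the upper bound in Theorem 1 is attained. It also shows that none of "reduced", "$s\ge2$" and "$(S_2)$" can be dropped from the last assertion of Theorem 2, and that both bounds on $\operatorname{cd}(J)$ in Theorem 3 are optimal.

## 2. Preliminaries

If $\operatorname{Spec}B$ is irreducible, then $c(B)=\dim B$. Otherwise $c(B)$ is the minimum of $\dim(X_1\cap X_2)$ over all *splittings* $\operatorname{Spec}B=X_1\cup X_2$. By a splitting we mean that the irreducible components are partitioned into two nonempty sets, with unions $X_1$ and $X_2$.

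We use the following results.

**(H)** [Ha] A Noetherian local ring of depth at least $2$ has connected punctured spectrum. A complete local $(S_2)$ ring is equidimensional and connected in codimension $1$.

**(G)** [SGA2, XIII.2.1] If $B$ is complete local and $x$ is a non-unit, then $c(B/xB)\ge\min\{c(B),\dim B-1\}-1$.

**(F)** [SGA2, VIII.2.3] Let $Y$ be open in the spectrum of an equidimensional complete local ring. Let $j:Y'\to Y$ be the complement of a closed set of codimension at least $r+1$. Let $\mathcal G$ be coherent on $Y'$ and $(S_r)$, meaning that $\operatorname{depth}\mathcal G_y\ge\min\{r,\dim\mathcal O_{Y,y}\}$ for all $y\in Y'$. Then $R^ij_*\mathcal G$ is coherent for $i<r$.

**(V)** [Og, PS] Let $Q'$ be a power series ring in $h$ variables over an algebraically closed field. If $\dim Q'/I'\ge2$ and $c(Q'/I')\ge1$, then $\operatorname{cd}(I')\le h-2$.

**(T)** [RSW, Theorem 1 and Corollary 7], after [Og]. For a closed algebraic set $X\subseteq\mathbb C^n$, or a germ of one, the local cohomological dimension is $n-\operatorname{rhd}X$, where
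$$\operatorname{rhd}X=\min\{j:{}^p\mathcal H^j(\mathbb Q_X)\ne0\}.$$
If $J$ is homogeneous and defines $E\subseteq\mathbb P^{n-1}_{\mathbb C}$, then $\operatorname{cd}(J)\le n-r$ if and only if both of the following hold:

- $\mathcal H^i_E(\mathcal O_{\mathbb P^{n-1}})=0$ for $i>n-r$;
- $H^j(\mathbb P^{n-1},\mathbb Q)\to H^j(E,\mathbb Q)$ is onto for $j\le r-2$.

Grade $\mathcal R$ by $\mathcal R_i=F_it^{-i}$. Its unique homogeneous maximal ideal is $\mathfrak M=\mathfrak m\oplus\bigoplus_{i\ne0}\mathcal R_i$. Let $A$ be the $\mathfrak M$-adic completion of $\mathcal R$. Then $t$ is a nonzerodivisor on $A$, and $A/tA=\widehat G$. The ring $A$ plays the role of $\operatorname{hom}(R)$ in [DRV]. The homogeneous primes of $\mathcal R$ not containing $t$ are the ideals $\mathfrak p^h=\mathfrak pR[t^{\pm1}]\cap\mathcal R$, for $\mathfrak p\in\operatorname{Spec}R$.

**Lemma 2.1.**

1. $A=\prod_{i\in\mathbb Z}\mathcal R_i$.
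2. Homogeneous primes of $\mathcal R$ extend to primes of $A$. Consequently $c(G)=c(\widehat G)$.
3. $\dim A/\mathfrak p^hA=\dim R/\mathfrak p+1$. The minimal primes of $A$ are the $\mathfrak p^hA$ with $\mathfrak p$ minimal.
4. $R\to A[1/t]$ is faithfully flat with regular fibres.

*Proof.* (1) The submodules $(\mathfrak M^N)_i$ of the finite $R$-module $\mathcal R_i$ contain $\mathfrak m^N\mathcal R_i$ and have zero intersection. By Chevalley's lemma they define the $\mathfrak m$-adic topology, for which $\mathcal R_i$ is complete. Now take the limit of $\mathcal R/\mathfrak M^N=\prod_i\mathcal R_i/(\mathfrak M^N)_i$.

(2) Let $\mathfrak P$ be a homogeneous prime, and let $\mathcal S$ be the normalization of $\mathcal R/\mathfrak P$. It is graded and finite over $\mathcal R$. The domain $\mathcal S_0$ is finite over $R$, hence local. So $\mathcal S$ has a unique maximal proper homogeneous ideal.

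The primes of $\mathcal S$ over $\mathfrak M$ are maximal. They are also homogeneous, being minimal over $\mathfrak M\mathcal S$, so there is only one. Thus $\mathcal S\otimes_{\mathcal R}A$ is the completion of an excellent normal local domain. It is therefore a domain, and it contains $A/\mathfrak PA$.

It follows that the components of $G$ and $\widehat G$ correspond. Homogeneous quotients of $G$ keep their dimension under completion, so $c(G)=c(\widehat G)$.

(3) The domain $\mathcal R/\mathfrak p^h$ has transcendence degree $1$ over the universally catenary ring $R/\mathfrak p$, and $\mathcal R/\mathfrak M=k$. The dimension formula gives the equality. The second assertion follows from (2) and flatness, since $t$ is a nonzerodivisor.

(4) The maps $R\to R[t^{\pm1}]\to A[1/t]$ are regular because $\mathcal R$ is excellent. The prime $\mathfrak p^hA[1/t]$ lies over $\mathfrak p$. ∎

**Lemma 2.2.** *Let $x$ be a nonzerodivisor of a Noetherian ring $B$. Let $\operatorname{Spec}B=X_1\cup X_2$ be a splitting, and let $\mathfrak q$ be a generic point of $X_1\cap X_2$. Then the punctured spectrum of $B_{\mathfrak q}$ is disconnected. If $x\in\mathfrak q$, then $(B/xB)_{\mathfrak q}$ is not reduced.*

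*Proof.* The sets $X_1$ and $X_2$ cut the punctured spectrum into two disjoint nonempty closed sets. By (H), $\operatorname{depth}B_{\mathfrak q}\le1$. If $x\in\mathfrak q$ and $(B/xB)_{\mathfrak q}$ is reduced, then this ring has depth $0$ and is a field. So $B_{\mathfrak q}$ is a discrete valuation ring. This is impossible, because it has at least two minimal primes. ∎

## 3. Proof of Theorem 1

By Lemma 2.1, splittings of $\operatorname{Spec}R$, $\operatorname{Spec}\mathcal R$ and $\operatorname{Spec}A$ correspond, and $\dim A=d+1$. If $\mathfrak p$ lies in both parts of a splitting of $\operatorname{Spec}R$, then $\mathfrak p^hA$ lies in both corresponding parts. Hence $c(A)\ge c(R)+1$. The first inequality now follows from (G).

The second inequality is trivial if $\operatorname{Spec}R$ is irreducible. Otherwise choose a splitting with $\dim(X_1\cap X_2)=c(R)$. Let $\mathcal X_1\cup\mathcal X_2$ be the corresponding splitting of $\operatorname{Spec}\mathcal R$, and put $C_i=\mathcal X_i\cap\operatorname{Spec}G$. Let $\mathfrak q$ be a generic point of $\mathcal X_1\cap\mathcal X_2$. It is homogeneous, and there are two cases.

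- If $t\in\mathfrak q$, then $V(\mathfrak q)$ lies in the non-reduced locus of $G$, by Lemma 2.2.
- If $t\notin\mathfrak q$, then $\mathfrak q=\mathfrak p^h$ with $\mathfrak p\in X_1\cap X_2$. So $\dim V(\mathfrak q,t)=\dim R/\mathfrak p\le c(R)$.

Thus $\dim(C_1\cap C_2)\le\max\{c(R),\nu\}$. On the other hand, $\dim C_i=\dim X_i>\max\{c(R),\nu\}$. So removing $C_1\cap C_2$ disconnects $\operatorname{Spec}G$. ∎

## 4. Proof of Theorem 2

We may assume $Z\neq\emptyset$, since $\widehat G$ is strictly henselian. Put
$$U=\operatorname{Spec}A\setminus Z,\qquad U_n=\operatorname{Spec}(A/t^nA)\setminus Z,\qquad \mathcal O_n=\mathcal O_{U_n}.$$
By (H) and Lemma 2.1, $A$ is equidimensional of dimension $d+1$. The scheme $U$ is $(S_2)$. Away from $t=0$ this follows from Lemma 2.1(4), and along $t=0$ it holds because $U_1$ is reduced. By (H) and Theorem 1, $U_1$ is connected.

Let $V_1\to U_1$ be a connected finite étale Galois cover with group $\Gamma$. We lift it to $A$, give the lift a grading, and descend to $R$.

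### Step 1. Lifting the cover

The cover lifts uniquely to compatible $\Gamma$-torsors $V_n\to U_n$. Let $\mathcal F_n$ be the corresponding locally free $\mathcal O_n$-algebras, and put
$$B=\varprojlim H^0(U_n,\mathcal F_n).$$

**Claim 1.** *$B$ is a finite $A$-algebra on which $t$ is a nonzerodivisor. The rings $B/tB$ and $B$ are reduced, and $\operatorname{Spec}(B/tB)$ restricts to $V_1$ over $U_1$.*

This is a Lefschetz statement of the kind developed in [SGA2, BdJ, St]. We give a direct proof. The idea of improving the depth of a formal module comes from [St].

We first show that $H^1(\mathcal F_m)\to H^1(\mathcal F_1)$ has finitely generated image for some $m$. Let $\Sigma\subset U_1$ be the closed set where $U_1$ is not $(S_2)$, and let $j:U\setminus\Sigma\to U$ be the inclusion. Since $U_1$ is reduced, $\Sigma$ has codimension at least $2$ in $U_1$ and at least $3$ in $U$.

Each $\mathcal O_n$ is $(S_1)$, and is $(S_2)$ outside $\Sigma$. By (F), $\mathcal N_n=j_*j^*\mathcal O_n$ is coherent. It has depth at least $2$ along $\Sigma$, so it is $(S_2)$ on $U_n$. Again by (F), $\mathcal H^2_\Sigma(\mathcal O_U)$ is coherent, so it is killed by $t^{m-1}$ for some $m$. Since $\mathcal H^1_\Sigma(\mathcal O_U)=0$, we have
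$$\mathcal N_n/\mathcal O_n=\mathcal H^1_\Sigma(\mathcal O_n)=\ker\bigl(t^n\text{ on }\mathcal H^2_\Sigma(\mathcal O_U)\bigr).$$
Under this identification, the map from level $m$ to level $1$ is multiplication by $t^{m-1}$. Hence $\mathcal N_m\to\mathcal N_1$ lands in $\mathcal O_1$. Therefore $\mathcal F_m\to\mathcal F_1$ factors through the $(S_2)$ sheaf $\mathcal F_m\otimes\mathcal N_m$. As $Z$ has codimension at least $3$ in $\operatorname{Spec}(A/t^mA)$, (F) shows that $H^1(\mathcal F_m\otimes\mathcal N_m)$ is a finite $A$-module. This proves the assertion about the image.

Fix a finite affine cover of $U_1$, and let $K^\bullet$ be the inverse limit of the Čech complexes of the $\mathcal F_n$. Its terms are $t$-adically complete and $t$-torsion free, and $K^\bullet/t^nK^\bullet$ is the Čech complex of $\mathcal F_n$. We have $B=H^0(K^\bullet)$. Put $M=H^1(K^\bullet)$. There are exact sequences
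$$0\to B/tB\to H^0(\mathcal F_1)\to M,\qquad 0\to M/tM\to H^1(\mathcal F_1).$$
By (F), $H^0(\mathcal F_1)$ is finite. Since $B$ is $t$-adically separated and $A$ is complete, $B$ is finite.

The map $M\to H^1(\mathcal F_1)$ factors through $H^1(\mathcal F_m)$, so $M/tM$ is finite. Choose $r$ cocycles generating it. The resulting map $A^r\oplus K^0\to\ker(K^1\to K^2)$ is onto modulo $t$. Its source is complete and its target is separated, so it is onto. Thus $M$ is finite.

The module $H^1(\mathcal F_1)$ is supported in $Z$. By Nakayama's lemma, $M_y=0$ for $y\in U_1$. So $B/tB$ restricts to $\mathcal F_1$ on $U_1$.

Finally, $B/tB\subseteq H^0(V_1,\mathcal O)$ is reduced. A nilpotent element of $B$ is therefore divisible by every power of $t$, and so is zero. This proves Claim 1.

### Step 2. Constructing a grading

**Claim 2.** *For some $e\ge1$ there is a finite $\frac1e\mathbb Z$-graded $\mathcal R$-algebra $\mathcal B$, with a degree-preserving action of $\Gamma$, such that $B=\mathcal B\otimes_{\mathcal R}A$.*

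Let $D_j$ act on $\mathcal R_i$ as multiplication by $\binom ij$. These are the higher Euler operators; compare [MZ]. The map $\sum_{j\ge0} D_ju^j$ sends $a\in\mathcal R_i$ to $(1+u)^ia$, so it is a ring homomorphism $\mathcal R\to\mathcal R[[u]]$. In other words, $(D_j)$ is a Hasse–Schmidt derivation over $R$. It preserves homogeneous ideals, so it extends to $A$ and to each $A/t^nA$.

Hasse–Schmidt derivations extend uniquely along étale maps [Mat, §27]. So $(D_j)$ extends compatibly to the $\mathcal F_n$, and hence to $B$. By uniqueness it commutes with $\Gamma$. The $D_j$ also commute with one another. Indeed, $\sum D_iD_ju^iv^j$ and $\sum D_jD_iu^iv^j$ are homomorphisms $\mathcal F_n\to\mathcal F_n[[u,v]]$ that agree on $\mathcal O_n$ and modulo $(u,v)$. They are equal because $\mathcal F_n$ is unramified over $\mathcal O_n$.

By the Leibniz rule, the $D_j$ act on the finite length $R$-module $B^{(N)}=B/\mathfrak M^NB$. Let $\Lambda$ be the multiplicative group $1+uk[[u]]$. Since $k$ is algebraically closed, there is a finite decomposition into simultaneous generalized eigenspaces,
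$$B^{(N)}=\bigoplus_{\chi\in\Lambda}B^{(N)}_\chi .$$
Here, for $\chi=\sum\chi_ju^j$ and any lifts $\tilde\chi_j\in R$, each $D_j-\tilde\chi_j$ is nilpotent on $B^{(N)}_\chi$.

Multiplication intertwines $\sum_{a+b=j}D_a\otimes D_b$ with $D_j$. On $B^{(N)}_\chi\otimes_R B^{(N)}_\psi$, the first operator differs from the scalar $\sum_{a+b=j}\tilde\chi_a\tilde\psi_b$ by a nilpotent operator. Hence $B^{(N)}_\chi B^{(N)}_\psi\subseteq B^{(N)}_{\chi\psi}$.

The group $\Lambda$ is torsion free. Identify $\mathbb Z$ with a subgroup by $i\mapsto(1+u)^i$. Put $B_\chi=\varprojlim_N B^{(N)}_\chi$. Then $B=\prod B_\chi$, and $\mathcal B=\bigoplus B_\chi$ is a $\Lambda$-graded $\mathcal R$-algebra that surjects onto each $B^{(N)}$.

By Nakayama's lemma, finitely many homogeneous elements $b_l\in\mathcal B$ generate $B$ over $A$. Write a homogeneous element $b$ as $\sum a_lb_l$, with $a_l\in A=\prod\mathcal R_i$. Taking the component of degree $\deg b$ shows that $b\in\sum\mathcal Rb_l$. So $\mathcal B$ is finite over $\mathcal R$. The same argument, applied to homogeneous generators of $\mathfrak M^N\mathcal B$, gives $\mathcal B\cap\mathfrak M^NB=\mathfrak M^N\mathcal B$. Hence $\mathcal B/\mathfrak M^N\mathcal B=B^{(N)}$ for all $N$, and $B=\mathcal B\otimes_{\mathcal R}A$.

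The degrees occurring in $\mathcal B$ lie in finitely many cosets of $\mathbb Z$. The set of degrees is closed under taking powers, because $\mathcal B$ is reduced. So the group generated by $\mathbb Z$ and these degrees contains $\mathbb Z$ with finite index $e$. Being torsion free, it is $\frac1e\mathbb Z$. This proves Claim 2.

### Step 3. Descending to $R$

Adjoin $\tau$ with $\tau^e=t$ to $\mathcal R$, $A$, $\mathcal B$ and $B$, and multiply all degrees by $e$. This replaces $(F_i)$ by the Noetherian filtration $(F_{\lceil i/e\rceil})$, with parameter $\tau$. The special fibres $\widehat G$ and $B/tB$ do not change, so the conclusions of Claim 1 persist. We may therefore assume $e=1$.

Then $\mathcal B[1/t]=S[t^{\pm1}]$, where $S=\mathcal B[1/t]_0$ is a finite $R$-algebra with an action of $\Gamma$. Thus, equivariantly,
$$B[1/t]=S\otimes_RA[1/t].\tag{1}$$
Let $T\subseteq\operatorname{Spec}A$ and $Z'\subseteq\operatorname{Spec}R$ be the closed sets over which $B$ and $S$, respectively, fail to be $\Gamma$-torsors.

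Let $y\in U_1$. The module $B_y$ is $t$-torsion free and is free modulo $t$, so it is free. The map $B_y\otimes_{A_y} B_y\to\prod_\Gamma B_y$ is an isomorphism modulo $t$, so it is an isomorphism. Hence $T\cap V(t)\subseteq Z$, and $\dim T\le\dim Z+1$.

By (1) and flatness, $T\setminus V(t)$ is the preimage of $Z'$ in $\operatorname{Spec}A[1/t]$. In particular, $\mathfrak p^hA\in T$ for every $\mathfrak p\in Z'$. Lemma 2.1(3) gives $\dim Z'\le\dim Z$.

It remains to show that the $\Gamma$-torsor $V'\subseteq\operatorname{Spec}S$ over $\operatorname{Spec}R\setminus Z'$ is connected. Let $W\subseteq\operatorname{Spec}B$ be the preimage of $U\setminus T$. By (1) and Lemma 2.1(4), $W\setminus V(t)$ maps onto $V'$.

Let $\varepsilon$ be an idempotent on $V'$, and pull it back to $W\setminus V(t)$. On an affine open subset of $W$, write $\varepsilon=b/t^a$ with $a\ge0$ minimal. Then $b^2=t^ab$. If $a>0$, reducedness of $B/tB$ forces $t\mid b$, contradicting minimality. So $\varepsilon$ extends to $W$.

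On the connected scheme $V_1=W\cap V(t)$ we may assume $\varepsilon=0$, after replacing $\varepsilon$ by $1-\varepsilon$ if necessary. The set $\{\varepsilon=1\}$ is finite étale over $U\setminus T$. Its image is open and closed and misses $U_1$. But every component of $\operatorname{Spec}A$ meets $V(t)$ in dimension $d>\dim Z$, and so meets $U_1$. The image is therefore empty, and $\varepsilon=0$ on $V'$.

So $V'$ is connected, and $\Gamma$ is a quotient of $\pi_1(\operatorname{Spec}R\setminus Z')$. For the last assertion of the theorem, note that $\widehat G$ is reduced when $G$ is, and that $\dim Z<d-s$ implies $\dim Z\le d-3$. ∎

## 5. Proof of Theorem 3(a)

Assume that $G$ is reduced, and that $\operatorname{cd}(I)\le n-3$ or $\operatorname{depth}R\ge3$. We must show that $\operatorname{cd}(J)\le n-3$.

In characteristic zero, $I$ is defined over a countable algebraically closed field. Extending the algebraically closed ground field changes neither the hypotheses nor the conclusion. So in that case we may take $k=\mathbb C$.

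Let $\mathfrak n$ be the maximal ideal of $Q$. Either hypothesis implies the following three statements.

- **(i)** Every component of $\operatorname{Spec}R$ has dimension at least $3$.
- **(ii)** If $Q'$ is a regular local ring of dimension $h\ge n-1$ that is flat over $Q$, then the punctured spectrum of $Q'/IQ'$ is connected or empty.
- **(iii)** The map $\varprojlim_jH^2_{\mathfrak n}(Q/I^j)\to H^2_{\mathfrak n}(R)$ is zero.

Indeed, if $\operatorname{depth}R\ge3$, then (i) and (iii) are clear. Also $Q'/IQ'$ has projective dimension at most $n-3$, so (ii) follows from (H).

Suppose instead that $\operatorname{cd}(I)\le n-3$. Localizing at the minimal primes of $I$ gives (i). A disconnection in (ii) would give $H^{h-1}_I(Q')\neq0$, by the Mayer–Vietoris sequence and the Hartshorne–Lichtenbaum theorem. This is impossible by flatness. The limit in (iii) is the Matlis dual of $H^{n-2}_I(Q)=0$.

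Let $\widetilde X\subseteq\widetilde Y$ be the blow-ups of $\operatorname{Spec}R\subseteq\operatorname{Spec}Q$ at the closed point. The exceptional divisor of $\widetilde X$ is $E=\operatorname{Proj}G\subseteq\mathbb P^{n-1}$. Put $E_j=\operatorname{Proj}(P/J^j)$ and $H=H^{n-2}_J(P)$.

**Step 1: $\operatorname{cd}(J)\le n-2$.** By (i), Lemma 2.2, and (ii) applied to localizations of $Q$, we have $c(R)\ge2$. Theorem 1 gives $c(G)\ge2$. Since $d\ge3$, the scheme $E$ is connected and its components have dimension at least $2$. Now apply (V).

**Step 2: $H$ is supported at the origin.** Let $y\in E$ be a closed point. Put $B=\widehat{\mathcal O}_{\widetilde X,y}$, and let $x$ be a local equation of $E$. Then $\dim B\ge3$, and $B/xB=\widehat{\mathcal O}_{E,y}$ is reduced.

Suppose that $c(B)\le1$. Lemma 2.2 gives a prime $\mathfrak q$ with $x\notin\mathfrak q$ and $\dim B/\mathfrak q\le1$, such that $B_{\mathfrak q}$ has disconnected punctured spectrum. Let $Q'$ be the localization of $\widehat{\mathcal O}_{\widetilde Y,y}$ at the preimage of $\mathfrak q$. It is regular of dimension at least $n-1$. The blow-up is an isomorphism where $x\ne0$, so $Q'$ is flat over $Q$ and $B_{\mathfrak q}=Q'/IQ'$. This contradicts (ii).

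Hence $c(B)\ge2$, and $c(B/xB)\ge1$ by (G). By (V), $\mathcal H^i_E(\mathcal O_{\mathbb P^{n-1}})=0$ for $i\ge n-2$, as required.

**Step 3: the map $\theta:\varprojlim_jH^1(E_j,\mathcal O)\to H^1(E,\mathcal O)$ is zero.** Let $\widetilde X_j\subseteq\widetilde Y$ be defined by the $j$-th power of the ideal of $\widetilde X$. The projection $\widetilde Y\to\mathbb P^{n-1}_k$ is the identity on the exceptional divisor. It therefore maps each $\widetilde X_j\otimes_QQ/\mathfrak n^l$ into $E_N$ for large $N$.

Let $\eta$ be an element of the limit. It pulls back to compatible classes on all these schemes. By the theorem on formal functions, we obtain compatible classes $\xi_j\in H^1(\widetilde X_j,\mathcal O)$ with $\xi_1|_E=\theta(\eta)$. Since $H^1(\widetilde X_j\setminus E,\mathcal O)=H^2_{\mathfrak n}(Q/I^j)$, statement (iii) shows that $\xi_1$ maps to zero in
$$H^1(\widetilde X\setminus E,\mathcal O)=\varinjlim_lH^1(\widetilde X,\mathcal O(lE)).$$
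For $l\ge1$ we have $H^0(E,\mathcal O(lE)|_E)=H^0(E,\mathcal O_E(-l))=0$, because $E$ is reduced and has no isolated points. So the transition maps in this direct limit are injective. Hence $\xi_1=0$ and $\theta(\eta)=0$.

**Step 4: $H=0$.** First let $k=\mathbb C$. The map $H^1(E,\mathbb Z)\to H^1(E,\mathcal O)$ is injective, by the exponential sequence. By GAGA it factors through $\theta$. So $H^1(E,\mathbb Q)=0$. Together with Steps 1 and 2, (T) gives $\operatorname{cd}(J)\le n-3$.

Now let $k$ have characteristic $p$, and consider the natural map $\alpha:\operatorname{Ext}^{n-2}_P(P/J,P)\to H$. By graded local duality, the dual of its degree $-n$ part is $\theta$. So $\alpha$ vanishes in degree $-n$. Since $H$ is supported at the origin, its socle lies in degree $-n$ [MZ, Theorem 1.2], and every nonzero submodule meets the socle. Hence $\alpha=0$.

Pulling back by the flat Frobenius map shows that $\operatorname{Ext}^{n-2}_P(P/J^{[p^a]},P)\to H$ is zero for every $a$. The direct limit of these modules is $H$, so $H=0$. ∎

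## 6. Proof of Theorem 3(b)

The next lemma is due to Greuel and Steenbrink [GS] for smoothings of isolated singularities. We adapt their use of the exponential sequence.

**Lemma 6.1.** *Let $t:(\mathcal X,y)\to(\mathbb C,0)$ be a flat map of analytic germs whose special fibre $C$ is normal. Then its Milnor fibre $F$ is connected, and $H^1(F,\mathbb Q)=0$.*

*Proof.* The monodromy $\mu$ is quasi-unipotent. A base change $t=\tau^e$ changes neither $C$ nor $F$, so we may assume that $\mu$ is unipotent. Let $N$ be the intersection of $\mathcal X$ with a small open ball about $y$. It is Stein and contractible, and it is normal because $C$ is.

Since $N\setminus C$ is connected, $\mu$ permutes the components of $F$ transitively. A unipotent permutation matrix is the identity, so $F$ is connected. The Wang sequence now gives
$$b_1(N\setminus C)=1+\dim H^1(F,\mathbb Q)^\mu.$$

Let $\Sigma=\operatorname{Sing}C$. Its ideal has grade at least $2$ on $\mathcal O_C$, and so at least $3$ on $\mathcal O_N$. By the Scheja–Trautmann theorem [ST, Theorem 1.14], this implies $\mathcal H^i_\Sigma(\mathcal O_N)=0$ for $i\le2$. Thus $H^1(N\setminus\Sigma,\mathcal O)=0$. Also, every unit on $N\setminus\Sigma$ extends to a unit on $N$, and so has a logarithm. The exponential sequence gives $H^1(N\setminus\Sigma,\mathbb Z)=0$.

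The set $(N\cap C)\setminus\Sigma$ is a connected smooth divisor along which $N$ is smooth. The Gysin sequence gives $b_1(N\setminus C)\le1$. Hence $H^1(F,\mathbb Q)^\mu=0$, and unipotence gives $H^1(F,\mathbb Q)=0$. ∎

Let $X$ be a small affine neighbourhood of $0$ in the scheme defined by polynomial generators of $I$. It is normal, because its tangent cone $C=\operatorname{Spec}G$ is. Let $t:\mathcal X\to\mathbb C$ be the deformation to the tangent cone, so that $t^{-1}(0)=C$ and $\mathcal X\setminus C=X\times\mathbb C^*$.

Verdier's specialization functor $\operatorname{Sp}K=\psi_t(K\boxtimes\mathbb Q_{\mathbb C^*})$ is exact for the perverse $t$-structure, and it satisfies $(\operatorname{Sp}K)_0=K_0$ [Ve]. Consider the vanishing cycle triangle
$$\mathbb Q_C\to\operatorname{Sp}\mathbb Q_X\to\Phi\xrightarrow{+1}.$$
The stalks of $\Phi$ compute the reduced cohomology of the Milnor fibres. Thus $\Phi_0=0$, and by Lemma 6.1 the ordinary cohomology sheaves of $\Phi$ lie in degrees at least $2$.

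We claim that $\Phi\in{}^pD^{\ge3}$. Recall that $K\in{}^pD^{\ge r}$ means that $i_S^!K$ lies in degrees at least $r-\dim S$, for every stratum $S$ of an adapted stratification. Each $i_S^!\Phi$ lies in degrees at least $2$. So $\Phi\in{}^pD^{\ge2}$, and ${}^p\mathcal H^2\Phi$ has finite support.

The action of $\mathbb C^*$ on $\mathcal X$ rescales $t$, so it preserves the isomorphism class of $\Phi$. The finite support is therefore $\mathbb C^*$-stable, and so lies in $\{0\}$. This proves the claim away from $0$. Let $j:C\setminus\{0\}\to C$ be the inclusion. Since $\Phi_0=0$, we have $i_0^!\Phi=(Rj_*j^*\Phi)_0[-1]$, which lies in degrees at least $3$. The claim follows.

Consequently the map
$${}^p\mathcal H^i(\mathbb Q_C)\to\operatorname{Sp}\,{}^p\mathcal H^i(\mathbb Q_X)$$
is bijective for $i\le2$ and injective for $i=3$. This gives $\operatorname{rhd}C\ge\min\{\operatorname{rhd}X,4\}$, which by (T) is the first inequality.

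For the second, suppose that $\operatorname{rhd}C\ge3$. Then $d\ge3$. Since $X$ is normal, the complement of a nowhere dense analytic subset is locally connected near each point. So $i_S^!\mathbb Q_X$ lies in degrees at least $2$ for every non-open stratum $S$. Hence $\mathbb Q_X\in{}^pD^{\ge2}$, and $K={}^p\mathcal H^2(\mathbb Q_X)$ has finite support. We have $\operatorname{Sp}K={}^p\mathcal H^2(\mathbb Q_C)=0$, so $K_0=0$. Thus $K$ vanishes near $0$, and $\operatorname{rhd}(X,0)\ge3$. ∎

## 7. Sharpness

All examples are over $\mathbb C$ and use the $\mathfrak m$-adic filtration.

Finite étale covers can be glued along closed subsets [SGA1, IX.4.7]. So a union of two connected closed sets with disconnected intersection has a connected étale double cover. A union of two simply connected closed sets with nonempty connected intersection is simply connected.

**Example 7.1 (the upper bound in Theorem 1 is attained).** Let $1\le r<d$. In $\mathbb C[[x_1,\dots,x_d,y_1,\dots,y_d]]$, let $I=I_1\cap I_2$, where
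$$I_1=(y_1,\dots,y_d),\qquad I_2=(y_i-x_i^2:i\le r)+(y_i-x_i:i>r).$$
Then $c(R)=0$. The ideals $J_i=\operatorname{in}(I_i)$ define linear spaces meeting in dimension $r$, and $J_1J_2\subseteq J\subseteq J_1\cap J_2$. So $c(G)=r$ and $\nu\le r$. Theorem 1 forces $\nu=r$.

The hypothesis on components is also needed. In [DRV, Example 4.12] one has $c(R)=0$, $\nu=1$ and $c(G)=2$.

**Example 7.2 (reducedness is needed in Theorems 2 and 3(a)).** For $m\ge2$, let
$$R=\mathbb C[[x,y,a_1,\dots,a_m,b_1,\dots,b_m]]/(y^2-x^2y,\ a_iy-b_i^3:1\le i\le m).$$
This is a complete intersection of dimension $d=m+1$. So it is simply connected in codimension $2$, and $\operatorname{cd}(I)=n-d$.

The equations are homogeneous when $y$ has weight $2$ and the other variables have weight $1$. Hence a form in $x,a,b$ vanishes in $G$ exactly when it vanishes in $R$. Also $y^2=0$ in $G$. So $\operatorname{Spec}G_{\rm red}$ is the image of the affine variety under the projection forgetting $y$. It is the union of the complete intersections
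$$C_1=\{b_i=0\text{ for all }i\},\qquad C_2=\{b_i^3=a_ix^2\text{ for all }i\}.$$
Their intersection is the union of $\{b=x=0\}$ and the line $\{a=b=0\}$, which meet only at the origin. Thus the punctured spectrum of $\widehat G$ has a connected étale double cover. The Mayer–Vietoris sequence at the generic point of the line gives $\operatorname{cd}(J)\ge n-2$.

**Example 7.3 ($s\ge2$ is needed).** The ring $R=\mathbb C[[x,y,z,w]]/(xy-z^2-w^3)$ is an isolated hypersurface singularity of dimension $3$. By purity it is simply connected in codimension $1$. The ring $\widehat G=\mathbb C[[x,y,z,w]]/(xy-z^2)$ is normal. It has the double cover $\mathbb C[[u,v,w]]$, which is étale outside the $w$-axis.

**Example 7.4 ($(S_2)$ is needed).** For $s\ge2$, let
$$R=\mathbb C[[x,y,z,a_1,\dots,a_s,b_1,\dots,b_s]]/(xy-z^3,\ a_ib_j:1\le i,j\le s).$$
Its two components are hypersurfaces of dimension $s+2$, and they meet in an irreducible surface. By purity and gluing, $R$ is simply connected in codimension $s$. The ideal $J=(xy,a_ib_j)$ is radical. After removing the $z$-axis, the connected sets $\{a=0\}$ and $\{b=0\}$ of $\operatorname{Spec}\widehat G$ have disconnected intersection. So $\widehat G$ is not simply connected in codimension $s$.

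**Example 7.5 ($n-3$ is optimal for reduced $G$).** Let $d\ge4$ and $X=\mathbb C^d/\mu_3$, with weights $(1,\dots,1,2)$ on the coordinates $x_1,\dots,x_{d-1},y$. Since $X$ is a finite quotient of a manifold, $\operatorname{rhd}X=d$ and $\operatorname{cd}(I)=n-d$.

The invariant ring is generated by the cubic monomials in $x$, the products $x_ly$, and $y^3$. An invariant monomial of degree $i$ in $x$ and $j$ in $y$ has $\mathfrak m$-adic order $\min\{i+2j,2i+j\}/3$. This order is additive on a pair of monomials exactly when both have $i\ge j$ or both have $i\le j$.

So $G$ is reduced, and $E=\operatorname{Proj}G$ has two components. One is the bundle $\mathbb P(\mathcal O(3)\oplus\mathcal O(1))$ over $\mathbb P^{d-2}$, the other is $\mathbb P^{d-1}$, and they meet in $\mathbb P^{d-2}$. The Mayer–Vietoris sequence gives $b_2(E)\ge2$. By (T), $\operatorname{cd}(J)\ge n-3$.

**Example 7.6 ($n-4$ is optimal under any Serre conditions).** For each $N\ge3$ we construct an example in which $G$ is Cohen–Macaulay and satisfies $(R_{N-2})$, while $\operatorname{cd}(I)\le n-5$ and $\operatorname{cd}(J)\ge n-4$.

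Let $D$ be the variety of $(N+1)\times(N+1)$ matrices $M$ of rank at most one. It is Cohen–Macaulay of dimension $2N+1$, and smooth away from $0$. Let $\Gamma=\langle\sigma,-1\rangle$ act on $D\times\mathbb C^2$, where $\sigma(M,z_1,z_2)=(M^{T},z_2,z_1)$. Choose general quadratic forms $f,g$ in $M$ that are invariant under transposition. In $D\times\mathbb C^2$, put
$$X'=\{f=z_1^4+z_2^4,\ g=z_1z_2\},\qquad C'=\{f=0,\ g=z_1z_2\}.$$
By Bertini's theorem, $C'$ has codimension $2$ and is smooth where $M\neq0$.

The invariant ring of $D\times\mathbb C^2$ is Cohen–Macaulay and is generated by quadrics. Give these quadrics degree $1$. The initial forms of the equations of $X=X'/\Gamma$ are then $f$ and $g-z_1z_2$, and they form a regular sequence. So the tangent cone of $X$ is $C=C'/\Gamma$, which is Cohen–Macaulay of dimension $2N+1$. The fixed loci of nontrivial elements of $\Gamma$ have dimension at most $N+2$. Hence $C$ satisfies $(R_{N-2})$.

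The link of $D$ is a circle bundle over $\mathbb P^N\times\mathbb P^N$. By the Gysin sequence, its only reduced rational cohomology in degrees at most $3$ is a line $L$ in degree $2$, on which $\sigma$ acts by $-1$. So there is an equivariant triangle
$$L_{\{0\}}[-3]\to\mathbb Q_D\to K\xrightarrow{+1},\qquad K\in{}^pD^{\ge5}.$$
Pulling back to $D\times\mathbb C^2$ raises perverse degrees by $2$. Restricting to the zero set of one function lowers the lower bound by at most $1$ [BBD, 4.1.10]. Hence, for $W=X'$ or $W=C'$,
$${}^p\mathcal H^i(\mathbb Q_W)={}^p\mathcal H^i\bigl(L_{W\cap\{M=0\}}[-3]\bigr)\qquad(i\le4).$$

For $W=X'$, the set $W\cap\{M=0\}$ is the origin. Since $L^\Gamma=0$, taking invariants gives $\operatorname{rhd}X\ge5$. For $W=C'$, this set is a union of two lines, on which $\Gamma$ acts freely away from the origin. So ${}^p\mathcal H^4(\mathbb Q_C)\neq0$. By (T), $\operatorname{cd}(I)\le n-5$ and $\operatorname{cd}(J)\ge n-4$.
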